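\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rmm}{\mathrm{m}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\QHreg}{\mathcal{QH}_{\mathrm{reg}}}
\newcommand{\actson}{\curvearrowright}
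\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}

\begin{document}

\title[A short proof of unique Cartan decomposition]{A short proof of unique Cartan
decomposition for nonsingular actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Houdayer and Vaes: if a finite product $\Gamma$ of
weakly amenable groups in the class $\QHreg$ acts freely, ergodically and nonsingularly on
$(X,\mu)$, and none of the factors acts amenably, then every Cartan subalgebra of
$\rL^\infty(X)\rtimes\Gamma$ is unitarily conjugate to $\rL^\infty(X)$. The proof uses
neither the measure preserving case nor the continuous core. Its main step derives weak
compactness from weak amenability by estimating one functional in two ways.
\end{abstract}

\maketitle

\section{Introduction and main results}

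Let $M$ be a factor with separable predual. A maximal abelian subalgebra $A\subset M$ is a
\emph{Cartan subalgebra} when it is the range of a faithful normal conditional expectation
$E_A$ and the group $\cN_M(A)$ of unitaries normalizing $A$ generates $M$. The basic
example is $\rL^\infty(X)\subset\rL^\infty(X)\rtimes\Gamma$, for a free ergodic nonsingular
action of a countable group. This inclusion encodes the orbit equivalence relation
\cite{FM77}, so a crossed product with only one Cartan subalgebra remembers the orbits of
the action.

Uniqueness up to unitary conjugacy was first studied for probability measure preserving
actions. Popa \cite{Po01} obtained it among rigid Cartan subalgebras, for actions of free
groups. Ozawa and Popa \cite{OP07} introduced \emph{weak compactness} and used it to treat
all Cartan subalgebras, for profinite actions of free groups. Ozawa \cite{Oz10} then showed
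that weak compactness follows from weak amenability, and Chifan and Sinclair \cite{CS11}
went from free groups to the weakly amenable groups in their class $\QHreg$, which include
the hyperbolic groups. Popa and Vaes \cite{PV11,PV12} removed the profiniteness assumption.
Finally, Houdayer and Vaes dealt with nonsingular actions, and hence with factors of type
III. The purpose of this paper is to give a new proof of their theorem.

\begin{letterthm}[{\cite[Theorem A]{HV12}}]\label{thmA}
Suppose that $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$, where each $\Gamma_i$ is weakly
amenable and belongs to $\QHreg$. Consider a free ergodic nonsingular action of $\Gamma$ on
a standard measure space $(X,\mu)$ and a Cartan subalgebra $A$ of
$M=\rL^\infty(X)\rtimes\Gamma$. Then one or both of the following hold.
\begin{itemize}
\item For some $i$, the von Neumann algebra $\rL^\infty(X)\rtimes\Gamma_i$ is amenable.
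\item There is a unitary $u\in M$ with $uAu^*=\rL^\infty(X)$.
\end{itemize}
\end{letterthm}

The proof in \cite{HV12} passes to a finite corner of the continuous core and applies the
dichotomy of \cite[Theorem 3.1]{PV12} to the dual coaction of each $\Gamma_i$. That
dichotomy rests on the relative weak compactness theorem \cite[Theorem 5.1]{PV11}, whose
proof follows \cite{Oz10} in choosing an approximate identity that is optimal for an
auxiliary norm. The later treatment in \cite{BDV17}, which covers locally compact groups,
also uses the core and an optimal approximate identity. It then corrects the resulting
functional in several steps, to make it positive, normal on $M$ and tracial on $M$.

We use none of these results. We work in $M$ itself, start from an arbitrary completely
bounded approximate identity, and treat all the $\Gamma_i$ with a single state.

To describe this state, put $B=\rL^\infty(X)$ and let $\rho$ be the right action of $M$ on
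$\rL^2(M)$. Fix a faithful normal state $\vphi$ on $M$ with $\vphi=\vphi\circ E_A$. For
$u\in\cN_M(A)$, define the positive operator $h_u$ affiliated with $A$ by
$\vphi(uau^*)=\vphi(h_u^2a)$ for $a\in A$. Let $\cG$ be the group of those $u$ for which
$h_u$ and $h_u^{-1}$ are bounded. The group $\Gamma$ acts by $\Ad u_g$ on the abelian von
Neumann algebra $D=B\vee\rho(A)\subset\B(\rL^2(M))$, and we put
$$N=D\rtimes\Gamma\;\supset\; B\rtimes\Gamma=M .$$
We write $a^\circ$ for $\rho(a)$ viewed as an element of $N$, where it is central. For
$u\in\cG$, the automorphism $d\mapsto\rho(u)^*d\rho(u)$ of $D$ commutes with $\Gamma$. It
therefore extends to an automorphism $\beta_u$ of $N$ satisfying
$\beta_u(xa^\circ)=x(uau^*)^\circ$ for $x\in M$ and $a\in A$. Then
$\alpha_u=\Ad u\circ\beta_u$ defines an action of $\cG$ on $N$. We put $d_u=h_u^\circ$.

\begin{letterthm}\label{thmB}
Let $\Gamma$ be any weakly amenable countable group, let $\Gamma\actson(X,\mu)$ be free,
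ergodic and nonsingular, and let $A\subset M=\rL^\infty(X)\rtimes\Gamma$ be a Cartan
subalgebra. Then $N$ has a state $\om$ such that
$$\om(xa^\circ)=\vphi(xa)\quad\text{and}\quad\om(\alpha_u(y))=\om(d_u^2y)$$
for all $x\in M$, $a\in A$, $y\in N$ and $u\in\cG$.
\end{letterthm}

When $\vphi$ is a trace, this is essentially \cite[Theorem 5.1]{PV11} for Cartan
subalgebras. Our argument is new in that case too, and is easiest to describe there. Weak
amenability gives an equivariant completely bounded map $\Phi:N\to\B(\rL^2(M))$ that is the
identity on $M$. Factoring $\Phi$ through a representation yields a positive functional
$\psi$ that controls $\Phi$ at the vector $\xi=\vphi^{1/2}$. For $u\in\cG$, the functional
$$\chi(y)=\langle\Phi(yu^*)u\xi,\xi\rangle$$
satisfies $\chi(1)=1$. The Cauchy--Schwarz inequality bounds $|\chi(y)|^2$ both by
$\psi(yy^*)$ and by $\psi(\alpha_u(y^*y))$. So $\psi$ and $\psi\circ\alpha_u$ overlap by an
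amount that does not depend on $u$. The closed convex hull of the orbit of $\psi^{1/2}$
then misses $0$, and its vector of least norm is invariant. We carry this out in a corner
of $N^{**}$ chosen so that the identity $\om(xa^\circ)=\vphi(xa)$ is automatic after
scaling.

Several ideas are taken from earlier work. The algebra $N$ and the use of multipliers on it
come from \cite{PV11}, and the passage from a state to almost invariant vectors comes from
\cite{OP07}. Cutting by a projection in the bidual to obtain normality appears in
\cite{BDV17}. The two-sided estimate is inspired by the row and column inequalities in
Pisier's work on completely bounded projections \cite{Pi95}. The deduction of
Theorem~\ref{thmA} follows the dichotomy of \cite{PV12}, in the language of states and
boundaries of \cite{BC14,BIP18}. Proposition~\ref{prop.conj} is a form of Popa's conjugacy
criterion \cite[Theorem A.1]{Po01}, extended to type III in \cite{HV12}. We include a proof
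along the same lines. All the results that we quote without proof are classical.

\section{Preliminaries}

A functional $\Omega$ on a von Neumann algebra $Q$ is \emph{$C$-central}, for a subalgebra
$C\subset Q$, if $\Omega(cT)=\Omega(Tc)$ for all $c\in C$ and $T\in Q$. Actions of groups
on von Neumann algebras are denoted by $\sigma$.

\subsection{Weak amenability and the class $\QHreg$}\label{sec.groups}

A countable group $\Gamma$ is \emph{weakly amenable} \cite{CH89} if there are finitely
supported functions $f_j:\Gamma\to\C$, tending pointwise to $1$, whose multipliers on
$\rL(\Gamma)$ have uniformly bounded cb-norms. This property passes to finite products. On
any crossed product $D\rtimes\Gamma$, the dual coaction shows that the normal maps
$\rmm_j(du_g)=f_j(g)du_g$ obey the same bound. Moreover $\rmm_j(y)\to y$ ultraweakly for
every $y$, because this sequence is bounded and its Fourier coefficients converge.

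\begin{definition}[\cite{CS11}]
A countably infinite group $\Lambda$ is in $\QHreg$ if there are a unitary representation
$\pi$ on a Hilbert space $H$, weakly contained in the regular representation, and a proper
map $c:\Lambda\to H$ such that $k\mapsto c(gkh)-\pi_gc(k)$ is bounded for all
$g,h\in\Lambda$.
\end{definition}

We use this property through the next lemma; compare \cite[Proposition 2.7]{PV12} and
\cite[Section 3]{BIP18}. A \emph{mean} on $\Lambda$ is a state $m$ on
$\ell^\infty(\Lambda)$, and $(g\cdot m)(F)=m(F(g\,\cdot))$.

\begin{lem}\label{lem.means}
If $\Lambda\in\QHreg$, there are means $(m_k)_{k\in\Lambda}$ on $\Lambda$ such that
$$\lim_{k\to\infty}\|m_{gkh}-g\cdot m_k\|=0\quad\text{for all } g,h\in\Lambda .$$
\end{lem}

\begin{proof}
By Arveson's theorem, $\pi:\mathrm{C}^*_{\mathrm{red}}(\Lambda)\to\B(H)$ extends to a
unital completely positive map $\widetilde\pi$ on $\B(\ell^2(\Lambda))$. It is equivariant,
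since $\Lambda$ lies in its multiplicative domain. Choose unit vectors $\zeta_k$ with
$c(k)=\|c(k)\|\zeta_k$. Properness of $c$ gives $\|\zeta_{gkh}-\pi_g\zeta_k\|\to0$ as
$k\to\infty$. Take $m_k(F)=\langle\widetilde\pi(F)\zeta_k,\zeta_k\rangle$.
\end{proof}

Let $\Lambda$ act on an abelian von Neumann algebra $B$. For a mean $m$ and
$F\in\ell^\infty(\Lambda,B)$, define $m(F)\in B$ by $\nu(m(F))=m(\nu\circ F)$ for
$\nu\in B_*$. This averaging is positive, commutes with automorphisms of $B$, and satisfies
$\|m(F)-m'(F)\|\le\|m-m'\|\,\|F\|$.

Put $(g\cdot F)(s)=\sigma_g(F(g^{-1}s))$. If there is a $\Lambda$-equivariant conditional
expectation of $\ell^\infty(\Lambda,B)$ onto the constant functions $B$, then
$B\rtimes\Lambda$ is amenable \cite{AD79}. Indeed, applying it to Fourier coefficients
gives a conditional expectation of
$\ell^\infty(\Lambda,B)\rtimes\Lambda\cong B\ovt\B(\ell^2(\Lambda))$ onto
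$B\rtimes\Lambda$.

\subsection{Standard forms}\label{sec.standard}

We refer to \cite[Sections IX.1 and X.1]{Ta}. The standard Hilbert space $\rL^2(P)$ of a
von Neumann algebra $P$ is a $P$-bimodule. Each $\psi\in P_*^+$ has a unique vector
$\psi^{1/2}$ in the positive cone with
$\psi(y)=\langle y\psi^{1/2},\psi^{1/2}\rangle=\langle\psi^{1/2}y,\psi^{1/2}\rangle$, and
the Powers--St{\o}rmer inequality
$\|\psi_1^{1/2}-\psi_2^{1/2}\|^2\le\|\psi_1-\psi_2\|$ holds. If $h\in P^+$ commutes with
$\psi$, then $h\psi^{1/2}=\psi^{1/2}h=\psi(h^2\,\cdot)^{1/2}$. Every automorphism $\alpha$
has a canonical implementing unitary $U$, characterized by
$U^*\psi^{1/2}=(\psi\circ\alpha)^{1/2}$. It satisfies
$U(x\zeta y)=\alpha(x)(U\zeta)\alpha(y)$. For $\alpha=\Ad u$, it is
$\zeta\mapsto u\zeta u^*$.

If $D$ is abelian, then $\rL^2(D\rtimes\Gamma)=\bigoplus_{k\in\Gamma}u_k\rL^2(D)$. Let
$e_k$ be the projection onto the $k$-th summand. It commutes with both actions of $D$, and
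$u_g(u_k\rL^2(D))u_h=u_{gkh}\rL^2(D)$. It also commutes with the canonical implementation
of any automorphism of $D\rtimes\Gamma$ that preserves $D$ and fixes every $u_g$. In the
identification with $\rL^2(D)\otimes\ell^2(\Gamma)$, the left action is
\begin{equation}\label{eq.regular}
d(\zeta\otimes\delta_k)=\sigma_k^{-1}(d)\zeta\otimes\delta_k,\qquad
u_g(\zeta\otimes\delta_k)=\zeta\otimes\delta_{gk}.
\end{equation}
So if $B\subset D$ is a $\Gamma$-invariant von Neumann subalgebra, then $B\rtimes\Gamma$
and the $e_k$ generate a copy of $B\ovt\B(\ell^2(\Gamma))$, and the inclusion
$B\rtimes\Gamma\subset B\ovt\B(\ell^2(\Gamma))$ does not depend on $D$. For $D=B$, this
algebra is the commutant of the right action of $B$.

\subsection{Three elementary lemmas}

\begin{lem}\label{lem.overlap}
Let $\psi_1,\psi_2\in P_*^+$. If $\psi_1(p)+\psi_2(1-p)\ge\delta$ for every projection
$p\in P$, then $\langle\psi_1^{1/2},\psi_2^{1/2}\rangle\ge\delta$.
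\end{lem}

\begin{proof}
Let $p$ be the support of the positive part of $\psi_2-\psi_1$. By the Powers--St{\o}rmer
inequality,
\[
2\langle\psi_1^{1/2},\psi_2^{1/2}\rangle\ge\psi_1(1)+\psi_2(1)-\|\psi_1-\psi_2\|
=2\psi_1(p)+2\psi_2(1-p). \qedhere
\]
\end{proof}

The second lemma is the usual least norm argument, performed fiberwise over $A$. This is
what takes care of the Radon--Nikodym derivatives.

\begin{lem}\label{lem.fixed}
Let $A\subset\B(H)$ be an abelian von Neumann algebra with a state $\vphi$. Let $\cT$ be a
group of invertible operators on $H$, each of the form $Ua$ with $a\in A$ and $U$ a unitary
normalizing $A$. Suppose that $\zeta_0\in H$ satisfies
$$\operatorname{Re}\langle qT\zeta_0,\zeta_0\rangle\ge\vphi(q)/2
\quad\text{for all $T\in\cT$ and all projections $q\in A$.}$$
Then $\cT$ fixes a nonzero vector.
\end{lem}

\begin{proof}
Let $\cC$ be the smallest closed convex set that contains $\cT\zeta_0$ and is stable under
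$(\zeta,\zeta')\mapsto q\zeta+(1-q)\zeta'$ for all projections $q\in A$. The vectors
$\zeta$ with $\operatorname{Re}\langle q\zeta,\zeta_0\rangle\ge\vphi(q)/2$ for all $q$ form
such a set, so $0\notin\cC$. Conjugation by $T\in\cT$ permutes the projections of $A$, so
$T\cC=\cC$.

Let $\eta$ be the unique vector of least norm in $\cC$, and let $\zeta\in\cC$. Comparing
$\eta$ with $q\zeta+(1-q)\eta$ gives $\|q\eta\|\le\|q\zeta\|$ for all projections $q\in A$.
Hence $\|a\eta\|\le\|a\zeta\|$ for all $a\in A$. For $T=Ua\in\cT$, we obtain
$\|T\eta\|=\|a\eta\|\le\|aT^{-1}\eta\|=\|\eta\|$. Thus $T\eta=\eta$.
\end{proof}

\begin{lem}\label{lem.typeI}
Let $Q$ be a von Neumann algebra of type {\rm I} and $C\subset Q$ an abelian von Neumann
subalgebra. If $Q$ has a normal $C$-central state, then some nonzero abelian projection of
$Q$ commutes with $C$.
\end{lem}

\begin{proof}
The density of the state with respect to a faithful normal semifinite trace commutes with
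$C$. Taking a spectral projection and cutting by a central projection, we find a nonzero
projection $r\in C'\cap Q$ with $rQr$ of type $\mathrm{I}_k$, $k<\infty$. Choose $r$ so
that $k$ is minimal. Every projection of $r(C'\cap Q)r$ is then central in $rQr$, since
otherwise one of its central cut-downs would give a smaller $k$. In particular $Cr$ is
central in $rQr$. So $rQr=r(C'\cap Q)r$, and this algebra is abelian.
\end{proof}

\subsection{Cartan subalgebras and unitary conjugacy}\label{sec.cartan}

Let $A$ be a Cartan subalgebra of a factor $M$ with separable predual. We use two classical
consequences of its description by an ergodic equivalence relation \cite{FM77}. First, $M$
is generated by $A$ and by unitaries $u\in\cN_M(A)$ that induce involutions of $A$. Second,
if a projection $p\in A$ is equivalent to $1$ in $M$, there is an isometry $s\in M$ with
$ss^*=p$ and $sAs^*=Ap$. This is the Hopf equivalence of any two non-null sets in type III,
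and of any two sets of equal measure in the semifinite case.

Take $\vphi$, $h_u$ and $\cG$ as in the introduction, and put $\xi=\vphi^{1/2}$. The normal
conditional expectation onto $A$ is unique, so it commutes with $\Ad u$ for $u\in\cG$.
Hence $\vphi\circ\Ad u=\vphi(h_u^2\,\cdot)$ on all of $M$, and
\begin{equation}\label{eq.RN}
a\xi=\xi a,\qquad\xi u=uh_u\xi,\qquad h_{uv}=h_v\,v^*h_uv\qquad(a\in A,\ u,v\in\cG).
\end{equation}
The group $\cG$ contains $\cU(A)$ and generates $M$. Indeed, if $u\in\cN_M(A)$ induces an
involution, then $u^*h_uu=h_u^{-1}$. So $p_j=1_{[1/j,j]}(h_u)$ commutes with $u$, and the
unitaries $up_j+1-p_j\in\cG$ converge strongly to $u$. In particular, $\cG$ acts
ergodically on $A$.

\begin{prop}\label{prop.conj}
Let $A$ and $B$ be Cartan subalgebras of a factor $M$ with separable predual, and put
$Q=\rho(B)'\subset\B(\rL^2(M))$. If $Q$ has a normal $A$-central state, then $A$ and $B$
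are unitarily conjugate.
\end{prop}

\begin{proof}
The algebra $Q$ is of type I with center $\rho(B)$. Lemma~\ref{lem.typeI} gives a nonzero
projection $f\in A'\cap Q$ with $fQf=\rho(B)f$. Let $\rho(z)$ be its central support. There
is a unital $*$-homomorphism $\theta:A\to Bz$ such that $af=\rho(\theta(a))f$. Take a
nonzero vector $\zeta\in f\rL^2(M)$, so that $a\zeta=\zeta\theta(a)$, and write its polar
decomposition as $\zeta=v|\zeta|$. Uniqueness of this decomposition gives
$av=v\theta(a)$ for all $a\in\cU(A)$, and so for all $a\in A$.

Put $Q_1=\theta(A)'\cap zMz$, in which $Bz$ is maximal abelian. We have $v^*v\in Q_1$ and
$vQ_1v^*\subset A'\cap M=A$, so $v^*v$ is an abelian projection of $Q_1$. Its central
support $z_1$ lies in $Bz$, and $Q_1z_1$ is of type I. Composing $E_B$ with a normal state
on $Bz_1$ gives a normal $Bz_1$-central state on $Q_1z_1$. By Lemma~\ref{lem.typeI}, there
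is a nonzero projection $r\in Bz_1$ that is abelian in $Q_1$. Thus there is $t\in Q_1$ with
$t^*t=r$ and $tt^*\le v^*v$. The nonzero partial isometry $w=vt$ satisfies
\begin{equation}\label{eq.inter}
wBw^*\subset A\quad\text{and}\quad w^*Aw\subset B .
\end{equation}

The partial isometries satisfying \eqref{eq.inter} are stable under sums with orthogonal
initial projections and orthogonal final projections. They are also stable under left
multiplication by $\cN_M(A)$ and by projections of $A$, and under the analogous right
multiplications for $B$. By ergodicity, $pMq$ contains a nonzero one whenever $p\in A$ and
$q\in B$ are nonzero projections. A maximality argument now gives such a $w$ with $w^*w=1$
or $ww^*=1$. Exchanging $A$ and $B$ if needed, assume that $w^*w=1$. Take an isometry $s$
with $ss^*=ww^*$ and $sAs^*=Aww^*$. The unitary $s^*w$ conjugates $B$ onto $A$.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}

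We keep the notation of the introduction, with $\xi=\vphi^{1/2}$. Let $N_0\subset N$ be the
C$^*$-algebra generated by $M$ and $A^\circ$. It is ultraweakly dense in $N$. The following
lemma is the only place where weak amenability is used.

\begin{lem}\label{lem.Phi}
There is a $*$-homomorphism $\pi:N_0\to\B(\rL^2(M))$ with $\pi(xa^\circ)=x\rho(a)$. It
extends to a completely bounded map $\Phi:N\to\B(\rL^2(M))$ such that
\begin{equation}\label{eq.Phi}
\Phi(ya^\circ)=\Phi(y)\rho(a)=\rho(a)\Phi(y)\quad\text{and}\quad
\Phi(y)\rho(u)=\rho(u)\Phi(\beta_u(y))
\end{equation}
for all $y\in N$, $a\in A$ and $u\in\cG$.
\end{lem}

\begin{proof}
Since $M$ is a factor commuting with $A^\circ$, the multiplication map
$M\otimes_{\mathrm{alg}}A^\circ\to N$ is injective. Since $A$ is abelian, this tensor
product has only one C$^*$-norm (see \cite[Section IV.4]{Ta} for both facts). So
$N_0\cong M\otimes_{\max}A$, and $\pi$ exists.

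Take $f_j$ and $\rmm_j$ as in Section~\ref{sec.groups}. Using the Fourier coefficients
$y_g=E_D(yu_g^*)\in D\subset\B(\rL^2(M))$, define
$$\Phi_j:N\to\B(\rL^2(M)),\qquad\Phi_j(y)=\sum_{g\in\Gamma}f_j(g)\,y_g\,u_g ,$$
where the products are those of operators on $\rL^2(M)$. The sum is finite, so $\Phi_j$ is
normal. It satisfies \eqref{eq.Phi}, because $\rho(M)$ commutes with the $u_g$ and
$\beta_u(y)_g=\rho(u)^*y_g\rho(u)$. We have $\rmm_j(xa^\circ)=\rmm_j(x)a^\circ$, so
$\Phi_j=\pi\circ\rmm_j$ on $N_0$. Normality and Kaplansky's density theorem give
$\|\Phi_j\|_{\mathrm{cb}}\le\|\rmm_j\|_{\mathrm{cb}}$. Let $\Phi$ be a point-ultraweak
cluster point of $(\Phi_j)$. It is completely bounded and satisfies \eqref{eq.Phi}, and
$\Phi(xa^\circ)=\lim_j\rmm_j(x)\rho(a)=x\rho(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Extend $\Phi$, $\alpha_u$ and $\beta_u$ to normal maps on $N^{**}$. Then \eqref{eq.Phi}
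holds for all $y\in N^{**}$, and $\Phi$ restricts to a normal $*$-homomorphism $\pi$ on
$N_0^{**}\subset N^{**}$.

\smallskip\noindent\textbf{Step 1. A corner of the bidual.}
As $A$ is maximal abelian, $\pi(N_0^{**})=M\vee\rho(A)=\rho(A)'$. So $\pi$ maps the direct
summand of $N_0^{**}$ complementary to $\ker\pi$ isomorphically onto $\rho(A)'$. Let $e$ be
the projection in this summand that corresponds to the projection $e_A$ onto
$\overline{A\xi}$. We have $e_Axe_A=\rho(E_A(x))e_A$ for $x\in M$. On $N_0^{**}$, we have
$\pi\circ\alpha_u=\Ad(u\rho(u)^*)\circ\pi$, and $u\rho(u)^*$ commutes with $e_A$ by
\eqref{eq.RN}. Therefore
\begin{equation}\label{eq.e}
exe=E_A(x)^\circ e\quad\text{and}\quad\alpha_u(e)=e\qquad(x\in M,\ u\in\cG).
\end{equation}
Put $P=eN^{**}e$. The map $a\mapsto a^\circ e$ is a normal embedding of $A$ in the center
of $P$. In this way $A^\circ$ acts on $\rL^2(P)$.

\smallskip\noindent\textbf{Step 2. The overlap estimate.}
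By the factorization theorem for completely bounded maps \cite[Theorem B.7]{BO08}, we can
write $\Phi=S_1^*\pi_1(\,\cdot\,)S_2$, with bounded operators $S_1,S_2$ and a representation
$\pi_1$ of $N$, which we extend normally to $N^{**}$. The normal positive functional
$$\psi(y)=\|S_1\|^2\langle\pi_1(y)S_2\xi,S_2\xi\rangle
+\|S_2\|^2\langle\pi_1(y)S_1\xi,S_1\xi\rangle$$
satisfies
\begin{equation}\label{eq.control}
\|\Phi(y)\xi\|^2\le\psi(y^*y)\quad\text{and}\quad\|\Phi(y)^*\xi\|^2\le\psi(yy^*)
\qquad(y\in N^{**}).
\end{equation}
For $u\in\cG$, define $\psi_u\in P_*^+$ by $\psi_u(y)=\psi(\alpha_u(d_u^{-2}y))$. Thus
$\psi_1=\psi|_P$. We claim that
\begin{equation}\label{eq.overlap}
\langle q^\circ\psi_u^{1/2},\psi_1^{1/2}\rangle\ge\vphi(q)/2
\quad\text{for all $u\in\cG$ and all projections $q\in A$.}
\end{equation}
Fix $u$ and $q$, and put
$$\chi(y)=\langle\Phi(yu^*)u\xi,\xi\rangle\qquad(y\in P).$$
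Since $q^\circ eu^*\in N_0^{**}$, we have
$\chi(q^\circ e)=\langle\rho(q)e_A\xi,\xi\rangle=\vphi(q)$.

Let $p\le q^\circ e$ be a projection in $P$. By \eqref{eq.Phi}, multiplying $\Phi(pu^*)$ by
$\rho(q)$ on either side does not change it. Hence \eqref{eq.control} gives
\begin{equation}\label{eq.row}
|\chi(p)|\le\|u\xi q\|\,\|\Phi(pu^*)^*\xi\|\le\vphi(q)^{1/2}\psi_1(p)^{1/2}.
\end{equation}
On the other hand, $u\xi=\rho(h_u^{-1})\rho(u)\xi$ by \eqref{eq.RN}. Using \eqref{eq.Phi}
and $\beta_u(yu^*)=u^*\alpha_u(y)$, we find
$$\Phi(pu^*)u\xi=\Phi(d_u^{-1}pu^*)\rho(u)\xi
=\rho(u)\Phi\bigl(u^*\alpha_u(d_u^{-1}p)\bigr)\xi .$$
So \eqref{eq.control} also gives
\begin{equation}\label{eq.column}
|\chi(p)|\le\|\xi q\|\,\|\Phi(pu^*)u\xi\|\le\vphi(q)^{1/2}\psi_u(p)^{1/2}.
\end{equation}
Apply \eqref{eq.row} to $p$ and \eqref{eq.column} to $q^\circ e-p$. Since
$\chi(p)+\chi(q^\circ e-p)=\vphi(q)$, we get
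$$\vphi(q)\le\bigl(\psi_1(p)^{1/2}+\psi_u(q^\circ e-p)^{1/2}\bigr)^2
\le2\bigl(\psi_1(p)+\psi_u(q^\circ e-p)\bigr).$$
Now \eqref{eq.overlap} follows from Lemma~\ref{lem.overlap}, applied to
$\psi_1(q^\circ\,\cdot)$ and $\psi_u(q^\circ\,\cdot)$.

\smallskip\noindent\textbf{Step 3. The state.}
Let $U_u$ be the canonical implementation of $\alpha_u|_P$ on $\rL^2(P)$, and put
$T_u=d_u^{-1}U_u^*$. We have $U_ua^\circ U_u^*=(uau^*)^\circ$, so the last identity in
\eqref{eq.RN} gives $T_vT_u=T_{uv}$. Also $T_u\psi_1^{1/2}=\psi_u^{1/2}$. By
\eqref{eq.overlap} and Lemma~\ref{lem.fixed}, there is a unit vector $\eta_0\in\rL^2(P)$
with $U_u^*\eta_0=d_u\eta_0$ for all $u\in\cG$. The state
$$\om(y)=\langle eye\,\eta_0,\eta_0\rangle\qquad(y\in N)$$
therefore satisfies $\om\circ\alpha_u=\om(d_u^2\,\cdot)$.

The state $\om_A(a)=\om(a^\circ)$ on $A$ is normal by Step 1. Like $\vphi$, it satisfies
$\om_A(uau^*)=\om_A(h_u^2a)$. So the density $\mathrm{d}\om_A/\mathrm{d}\vphi$ is
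$\cG$-invariant, and ergodicity gives $\om_A=\vphi|_A$. Finally, by \eqref{eq.e},
$\om(xa^\circ)=\om_A(E_A(x)a)=\vphi(xa)$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}

The group $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$ is weakly amenable, so
Theorem~\ref{thmB} provides a state $\om$ on $N$. We first turn $\om$ into a vector.

Approximate $\om$ in the weak$^*$ topology by a net of normal states $\om_j$. For every
$u\in\cG$, the functionals $\om_j\circ\alpha_u-\om_j(d_u^2\,\cdot)$ tend weakly to $0$ in
$N_*$. After passing to convex combinations, we may assume that they tend to $0$ in norm.
Put $\cK=\rL^2(N)$ and let $\cH$ be its Hilbert space ultrapower along a cofinal
ultrafilter on the index set. Let $\eta\in\cH$ be the unit vector represented by
$(\om_j^{1/2})_j$. Every operator on $\cK$ acts diagonally on $\cH$. This representation of
$\B(\cK)$ need not be normal, and infinite sums below are always formed in $\B(\cK)$.

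Write $R$ for the right action of $N$ on $\cK$, and $W_u$ for the canonical implementation
of $\beta_u$. The unitary $W_u$ commutes with $M$, with $R(M)$ and with the projections
$e_k$ of Section~\ref{sec.standard}. For $x\in M$, $a\in A$ and $u\in\cG$, we have
\begin{equation}\label{eq.eta}
\langle x\eta,\eta\rangle=\langle R(x)\eta,\eta\rangle=\vphi(x),\qquad
a\eta=a^\circ\eta,\qquad W_u^*R(u)\eta=uh_u\eta .
\end{equation}
Indeed, the first identities hold because $\om|_M=\vphi$, and the next one because
$\om((a-a^\circ)^*(a-a^\circ))=0$. For the last one, the canonical implementation of
$\alpha_u$ is $uR(u)^*W_u$, so the Powers--St{\o}rmer inequality gives
$u^*W_u^*R(u)\eta=d_u\eta=h_u\eta$.

Define an isometry $V:\rL^2(M)\to\cH$ by $V(x\xi)=x\eta$. Comparing \eqref{eq.eta} with
\eqref{eq.RN}, we see that
\begin{equation}\label{eq.V}
Vx=xV\quad\text{and}\quad V\rho(u)=W_u^*R(u)V\qquad(x\in M,\ u\in\cG).
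\end{equation}

\begin{lem}\label{lem.compress}
If $T\in\B(\cH)$ commutes with $R(B)$, with all $R(u_g)$ for $g\in\Gamma$, and with all
$W_u$ for $u\in\cG$, then $V^*TV\in M$.
\end{lem}

\begin{proof}
Let $p_0$ be the projection onto the closed linear span of $R(M)M\eta$. It commutes with
$R(M)$, and $p_0V=V$. The action $R$ of $M$ on $p_0\cH$ is normal, because
$\langle R(\,\cdot\,)\eta,\eta\rangle=\vphi$ and $M$ commutes with $R(M)$. Since $p_0Tp_0$
commutes with $R(B)$ and the $R(u_g)$, it thus commutes with all of $R(M)$. For $u\in\cG$,
\eqref{eq.V} now gives
$$\rho(u)^*V^*TV\rho(u)=V^*R(u)^*TR(u)V=V^*R(u)^*p_0Tp_0R(u)V=V^*TV .$$
As $\cG$ generates $M$, we conclude that $V^*TV\in\rho(M)'=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Write $k=(k_1,\ldots,k_n)$ for $k\in\Gamma$. For a finite subset $\cF\subset\Gamma_i$, put
$e^i_\cF=\sum_{k:\,k_i\in\cF}e_k\in\B(\cK)$. Define
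$$q_i=1-\sup_{\cF}e^i_\cF ,$$
where the supremum is taken in $\B(\cH)$. Conjugation by $u_g$ or by $R(u_g)$ permutes the
projections $e^i_\cF$. So $q_i$ commutes with all $u_g$ and $R(u_g)$. It also commutes with
$R(B)$, with the $W_u$, and with every operator $\sum_kb_ke_k$ given by a bounded family
$(b_k)$ in $B$. Moreover,
\begin{equation}\label{eq.kill}
q_i\sum_kb_ke_k=0\quad\text{whenever}\quad\inf_\cF\,\sup_{k:\,k_i\notin\cF}\|b_k\|=0 .
\end{equation}

\smallskip\noindent\textbf{Case 1. We have $q_i\eta\ne0$ for some $i$.}
We prove that $B\rtimes\Gamma_i$ is amenable. By Lemma~\ref{lem.compress}, $V^*q_iV$
belongs to $M$. It commutes with $B$ and the $u_g$, so it equals the scalar
$t=\|q_i\eta\|^2>0$. Take means $(m_s)_{s\in\Gamma_i}$ as in Lemma~\ref{lem.means}. For
$F\in\ell^\infty(\Gamma_i,B)$, put
$$\Theta(F)=\sum_{k\in\Gamma}m_{k_i}(F)\,e_k\quad\text{and}\quad
\cE(F)=t^{-1}V^*q_i\Theta(F)V .$$
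The map $\cE$ is positive, and $\cE(b)=b$ for constant functions $b\in B$. For $h\in\Gamma$
and $g\in\Gamma_i$, we have
\begin{align*}
R(u_h)^*\Theta(F)R(u_h)&=\sum_km_{k_ih_i}(F)\,e_k ,\\
u_g^*\Theta(g\cdot F)u_g&=\sum_k(g^{-1}\cdot m_{gk_i})(F)\,e_k .
\end{align*}
By Lemma~\ref{lem.means} and \eqref{eq.kill}, both operators become equal to $q_i\Theta(F)$
after multiplication by $q_i$.

The first identity thus shows that $q_i\Theta(F)$ commutes with every $R(u_h)$. It also
commutes with $R(B)$, with the $W_u$ and with $B$. By Lemma~\ref{lem.compress} and
\eqref{eq.V}, we get $\cE(F)\in M\cap B'=B$. The second identity shows that
$\cE(g\cdot F)=u_g\cE(F)u_g^*$. So $\cE$ is a $\Gamma_i$-equivariant conditional
expectation of $\ell^\infty(\Gamma_i,B)$ onto $B$. As recalled in
Section~\ref{sec.groups}, this makes $B\rtimes\Gamma_i$ amenable.

\smallskip\noindent\textbf{Case 2. We have $q_i\eta=0$ for all $i$.}
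We prove that $A$ and $B$ are unitarily conjugate. Let $Q\subset\B(\cK)$ be the von Neumann
algebra generated by $M$ and the $e_k$. By Section~\ref{sec.standard}, it is isomorphic to
$B\ovt\B(\ell^2(\Gamma))$, and so to $\rho(B)'\subset\B(\rL^2(M))$, by isomorphisms that
are the identity on $M$. Define a state on $Q$ by $\Omega(T)=\langle T\eta,\eta\rangle$. It
is $A$-central, because $a\eta=a^\circ\eta$ for $a\in A$ and $A^\circ$ commutes with $Q$.
By Proposition~\ref{prop.conj}, it remains to check that $\Omega$ is normal.

For a finite subset $\cF\subset\Gamma$, put $e_\cF=\sum_{k\in\cF}e_k$. Since
$e_{\cF_1\times\cdots\times\cF_n}=e^1_{\cF_1}\cdots e^n_{\cF_n}$, our assumption gives
$\|e_\cF\eta-\eta\|\to0$ as $\cF$ increases to $\Gamma$. Hence $\Omega$ is the norm limit
of the functionals $\Omega(e_\cF\,\cdot\,e_\cF)$. Let $T_{kl}\in B$ denote the matrix
entries of $T\in B\ovt\B(\ell^2(\Gamma))$. By \eqref{eq.regular}, we have
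$e_kTe_l=e_ku_kT_{kl}u_l^*$, so that
$$\Omega(e_\cF Te_\cF)=\sum_{k,l\in\cF}\langle u_kT_{kl}u_l^*\xi,V^*e_k\eta\rangle .$$
This is a normal functional of $T$. Thus $\Omega$ is normal, and the proof is complete.
\end{proof}

\begin{thebibliography}{BDV17}

\bibitem[AD79]{AD79} C. Anantharaman-Delaroche, \emph{Action moyennable d'un groupe
localement compact sur une alg\`ebre de von Neumann.} Math. Scand. \textbf{45} (1979),
289--304.

\bibitem[BC14]{BC14} R. Boutonnet and A. Carderi, \emph{Maximal amenable von Neumann
subalgebras arising from maximal amenable subgroups.} Geom. Funct. Anal. \textbf{25}
(2015). arXiv:1411.4093.

\bibitem[BDV17]{BDV17} A. Brothier, T. Deprez and S. Vaes, \emph{Rigidity for von Neumann
algebras given by locally compact groups and their crossed products.} Comm. Math. Phys.
\textbf{361} (2018). arXiv:1703.09092.

\bibitem[BIP18]{BIP18} R. Boutonnet, A. Ioana and J. Peterson, \emph{Properly proximal
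groups and their von Neumann algebras.} Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021).
arXiv:1809.01881.

\bibitem[BO08]{BO08} N. P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional
approximations.} Graduate Studies in Mathematics \textbf{88}, Amer. Math. Soc., 2008.

\bibitem[CH89]{CH89} M. Cowling and U. Haagerup, \emph{Completely bounded multipliers of
the Fourier algebra of a simple Lie group of real rank one.} Invent. Math. \textbf{96}
(1989), 507--549.

\bibitem[CS11]{CS11} I. Chifan and T. Sinclair, \emph{On the structural theory of
$\mathrm{II}_1$ factors of negatively curved groups.} Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{46} (2013), 1--33.

\bibitem[FM77]{FM77} J. Feldman and C. C. Moore, \emph{Ergodic equivalence relations,
cohomology, and von Neumann algebras, I and II.} Trans. Amer. Math. Soc. \textbf{234}
(1977), 289--359.

\bibitem[HV12]{HV12} C. Houdayer and S. Vaes, \emph{Type III factors with unique Cartan
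decomposition.} J. Math. Pures Appl. \textbf{100} (2013), 564--590. arXiv:1203.1254.

\bibitem[OP07]{OP07} N. Ozawa and S. Popa, \emph{On a class of $\mathrm{II}_1$ factors with
at most one Cartan subalgebra.} Ann. of Math. \textbf{172} (2010), 713--749.

\bibitem[Oz10]{Oz10} N. Ozawa, \emph{Examples of groups which are not weakly amenable.}
Kyoto J. Math. \textbf{52} (2012), 333--344. arXiv:1012.0613.

\bibitem[Pi95]{Pi95} G. Pisier, \emph{Projections from a von Neumann algebra onto a
subalgebra.} Bull. Soc. Math. France \textbf{123} (1995), 139--153.

\bibitem[Po01]{Po01} S. Popa, \emph{On a class of type $\mathrm{II}_1$ factors with Betti
numbers invariants.} Ann. of Math. \textbf{163} (2006), 809--899.

\bibitem[PV11]{PV11} S. Popa and S. Vaes, \emph{Unique Cartan decomposition for
$\mathrm{II}_1$ factors arising from arbitrary actions of free groups.} Acta Math.
\textbf{212} (2014), 141--198.

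\bibitem[PV12]{PV12} S. Popa and S. Vaes, \emph{Unique Cartan decomposition for
$\mathrm{II}_1$ factors arising from arbitrary actions of hyperbolic groups.} J. Reine
Angew. Math. \textbf{694} (2014), 215--239. arXiv:1201.2824.

\bibitem[Ta]{Ta} M. Takesaki, \emph{Theory of operator algebras, I and II.} Springer, 1979
and 2003.

\end{thebibliography}

\end{document}
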